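\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,microtype}

\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\MA}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\VE}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{A short proof of the pinned trees theorem in $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyall and Magyar showed that a subset of $\Z^d$, $d\geq5$, of positive upper Banach density contains many pinned copies of any tree with large prescribed edge lengths. Their proof reworks that of the discrete spherical maximal theorem of Magyar, Stein and Wainger. We give a short self-contained proof in which the only maximal inequality quoted is that of Hardy and Littlewood. We also show by example that the dependence of the dilation factor on the data needs two corrections in the original statement.
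\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Pinned trees and existing results}

A measurable subset of the plane of positive upper density determines all large distances. This is due to Furstenberg, Katznelson and Weiss \cite{FKW}, and Bourgain \cite{B} showed that any bounded range of large distances is realized from a single point of the set. Magyar \cite{M1} found an analogue of the first result in $\Z^d$ for $d\geq5$, and Bulinski \cite{BU} extended it to trees. Our subject is the pinned and quantitative version of these results, due to Lyall and Magyar \cite{LM}.

Throughout, $d\geq5$, the letter $\lm$ denotes a positive integer, and
\[Q_N:=[-N,N]^d\cap\Z^d,\qquad S_\lm:=\{y\in\Z^d:|y|^2=\lm\},\qquad \sigma_\lm:=|S_\lm|^{-1}1_{S_\lm}.\]
A set $A\subseteq\Z^d$ has \emph{upper Banach density} $\delta^*(A):=\lim_{N\to\infty}\max_{t\in\Z^d}|A\cap(t+Q_N)|/|Q_N|$.

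\begin{defn}[Pinned Tree Count]
A \emph{down-labeled tree} $\Gamma$ with $n\geq1$ edges has vertices $v_0,\dots,v_n$, with each $v_j$, $j\geq1$, joined to exactly one earlier vertex $v_{i(j)}$. Given a positive integer $q$, there are $|S_{\lm_1}|\cdots|S_{\lm_n}|$ tuples $(x_0,\dots,x_n)$ with $x_0=0$ and $x_j-x_{i(j)}\in qS_{\lm_j}$ for $1\leq j\leq n$. We write $T_{\Gamma,q}(x;\lm_1,\dots,\lm_n)$ for the proportion of them for which $x+x_1,\dots,x+x_n$ all lie in $A$.
\end{defn}

The main result of \cite{LM}, Theorem 4 there, provides a dilation $q$ and a threshold $\Lm_0=\Lm_0(A,\VE)$ such that, for each $\Lm_1\geq\Lm_0$, some $x\in A$ satisfies
\begin{equation}\label{goal}
T_{\Gamma,q}(x;\lm_1,\dots,\lm_n)>\delta^*(A)^n-\VE\qquad\text{whenever }\ \Lm_0\leq\lm_1,\dots,\lm_n\leq\Lm_1.
\end{equation}

\subsection{Main results}

We prove this in the following form, in which one pin serves for all trees.

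\begin{thm}[Pinned Trees]\label{main}
For $\VE>0$ and $d\geq5$ there is a positive integer $q_*(\VE,d)$ with the following property. Let $A\subseteq\Z^d$ have $\delta:=\delta^*(A)>0$. Then there are a divisor $q$ of $q_*(\VE,d)$ and a threshold $\Lm_0=\Lm_0(A,\VE)$ such that, for each $\Lm_1\geq\Lm_0$, some $x\in A$ satisfies
\begin{equation}\label{count}
T_{\Gamma,q}(x;\lm_1,\dots,\lm_n)>\delta^n-\VE\,(1+\delta+\cdots+\delta^{n-1})
\end{equation}
for all $n\geq1$, all down-labeled trees $\Gamma$ with $n$ edges, and all $\Lm_0\leq\lm_1,\dots,\lm_n\leq\Lm_1$.
\end{thm}

The case $n=1$ is the pinned distances theorem. Rescaling $\VE$ gives \eqref{goal} in general.

\begin{cor}[Pinned Trees with Error $\VE$]\label{cor}
Let $\VE>0$ and let $A\subseteq\Z^d$ have $\delta:=\delta^*(A)>0$. There is a threshold $\Lm_0=\Lm_0(A,\VE)$, and for each down-labeled tree $\Gamma$ with $n$ edges a dilation $q$, such that for each $\Lm_1\geq\Lm_0$ some $x\in A$ satisfies \eqref{goal}. Either one of the following can be arranged.
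\begin{itemize}
\item[(i)] Neither $q$ nor $x$ depends on $\Gamma$ or $n$. If $\delta\leq1-c$ with $c>0$, then $q$ is bounded in terms of $\VE$, $d$ and $c$.
\item[(ii)] The dilation $q$ is bounded in terms of $\VE$, $d$ and $n$, whatever the value of $\delta$.
\end{itemize}
\end{cor}

\begin{proof}
If $\delta=1$, then $A$ contains arbitrarily large cubes and we take $q=\Lm_0=1$. Otherwise let $M=\lceil(1-\delta)^{-1}\rceil$, so that $1+\delta+\cdots+\delta^{n-1}\leq\min\{n,M\}$. Apply Theorem \ref{main} with $\VE/M$ for (i) and with $\VE/\min\{n,M\}$ for (ii). For $\Lm_0$ take the largest of the $M$ thresholds that can arise.
\end{proof}

In \cite{LM} the dilation in \eqref{goal} is written $q=q(\VE,d)$. Taken literally this is false, and it is the only point at which our statement departs from theirs. First, $q$ has to be selected after $A$, as it is in the density increment argument of \cite{LM}.

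\begin{ex}[Giannitsi and Palsson \cite{GP}]
Given $q$, let $A$ consist of those $x$ for which $\sum_{i=1}^d\lfloor x_i/q\rfloor$ is even. Then $\delta^*(A)=1/2$, but $x+qS_\lm$ is disjoint from $A$ whenever $x\in A$ and $\lm$ is odd.
\end{ex}

Second, the bound on $q$ in \eqref{goal} can be uniform in $n$, as in (i), or in $\delta$, as in (ii), but not in both.

\begin{ex}
Let $p\geq7$ be prime, $A=\Z^d\setminus(p\Z)^d$, and $\Gamma$ the star with center $v_0$ and $n=p^d$ edges. Then $\delta^*(A)^n=(1-1/n)^n\geq1/4$. We claim that \eqref{goal}, with $\VE=1/8$ and $\Lm_1$ large, forces $p\mid q$.

Suppose that $p\nmid q$ and let $x\in A$. Then $x+qy\notin A$ exactly when $y$ lies in a certain class $b$ modulo $p$. The set $\{y:|y|^2\equiv|b|^2 \bmod p\}$ is a union of spheres, and also a union of at most $2p^{d-1}$ residue classes, one of which is $b$. The points with $\Lm_0\leq|y|^2\leq\Lm_1$ equidistribute modulo $p$ as $\Lm_1\to\infty$. So if $\Lm_1$ is large in terms of $p$ and $\Lm_0$, there is a $\lm\in[\Lm_0,\Lm_1]$ such that the class $b$ contains a proportion at least $p^{1-d}/3$ of $S_\lm$. For this $\lm$,
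\[T_{\Gamma,q}(x;\lm,\dots,\lm)\leq(1-p^{1-d}/3)^{p^d}\leq e^{-p/3}<1/8.\]
\end{ex}

\subsection{Relation to earlier proofs}

The proof in \cite{LM} uses the discrete spherical maximal theorem of Magyar, Stein and Wainger \cite{MSW} together with a mollified version of it. The latter is derived from the approximation formula and the transference principle of \cite{MSW}, and from a refinement \cite{HLM} of Stein's spherical maximal theorem \cite{St}. The work closest to ours is that of Lyall, Magyar, Newman and Woolfitt \cite{LMNW}, who give a more direct approach to such $\ell^2$ estimates. They treat one dyadic range of radii at a time. To combine the ranges they decompose the function along a growing sequence of moduli, and appeal to an almost orthogonality lemma and to a logarithmic gain obtained by counting primes.

We reverse the order of these operations. A sphere of radius about $R$ is an integral of Gaussians modulated by $e^{2\pi it|y|^2}$. We write $t=a/r+s/(2R^2)$ and take the supremum over \emph{all} dyadic $R$ inside the integral, with $a/r$ and $s$ fixed. Up to an error that is summable in $R$, the resulting operator is a fixed multiplier followed by the Hardy--Littlewood maximal operator. One computation then gives both the maximal theorem and its mollified version. It needs no approximation formula for spheres, no transference, no Euclidean spherical maximal theorem, and no multiscale decomposition of the function.

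The individual tools are known. The Gaussian representation and its analysis by Poisson summation were used for maximal functions by Magyar \cite{M0}, and the Gauss sum is split off as a bounded multiplier in \cite{MSW}. Comparison with a standard average through a square function goes back to Stein \cite{St}, and in the discrete setting to Bourgain \cite{B2}. Discrete Gaussians also serve as models for spheres in \cite{HNW}, in the different regime $\lm\leq d^4$. The density increment and the vertex by vertex count in Section \ref{S2} are condensed from \cite{LM}.

\subsection{Outline of paper}

Section \ref{S2} deduces Theorem \ref{main} from a single inequality, Proposition \ref{vN}, and Section \ref{S3} proves that inequality. Beyond basic Fourier analysis we quote only the Hardy--Littlewood maximal theorem, Dirichlet's approximation theorem and Jacobi's four squares formula.

We write $\|\cdot\|$ for the norm of $\ell^2(\Z^d)$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $d$.

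\section{Reduction to a Maximal von-Neumann Inequality}\label{S2}

\subsection{The key inequality}

For $0<\eta<1$ let $q_\eta:=\lcm\{r:1\leq r\leq\eta^{-2}\}$. Let $\chi_{r,L}$ be the characteristic function of $(r\Z)^d\cap[-L,L]^d$, normalized to have sum $1$.

\begin{propn}[Maximal von-Neumann Inequality]\label{vN}
Let $0<\eta<1$ and $L\geq1$, and put
\[\MA_*f:=\sup_{\lm\geq\eta^{-2}L^2}|f*\sigma_\lm|.\]
There is a constant $C=C(d)$ such that every $f\in\ell^2(\Z^d)$ satisfies
\[\|\MA_*f\|\leq C\bigl(\|f*\chi_{q_\eta,L}\|+\eta\|f\|\bigr).\]
In particular $\|\MA_*f\|\leq2C\|f\|$.
\end{propn}

We shall apply this to the balanced function of $A$ on a suitable grid.

\begin{lem}[Uniform Distribution on a Grid]\label{grid}
Let $0<\eta<1$ and $\delta^*(A)>0$. There exist $q=q_\eta^k$ with $0\leq k\leq\eta^{-2}$, and numbers $\alpha\geq\delta^*(A)$ and $L\geq1$, with the following property. Along a sequence of integers $N\to\infty$ there are points $t=t_N\in\Z^d$ for which
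\[B:=\{y\in Q_N:t+qy\in A\}\qquad\text{and}\qquad f:=1_B-\alpha1_{Q_N}\]
satisfy $|B|/|Q_N|\to\alpha$, \ $\|f\|\leq|B|^{1/2}$, and $\|f*\chi_{q_\eta,L}\|\leq2\eta|B|^{1/2}$.
\end{lem}

\begin{proof}
For $k\geq0$ put
\[\alpha_k:=\limsup_{N\to\infty}\,\max_{t\in\Z^d}\frac{|A\cap(t+q_\eta^kQ_N)|}{|Q_N|}.\]
Take the least $k$ with $\alpha_{k+1}<\alpha_k+\eta^2$, and set $q=q_\eta^k$ and $\alpha=\alpha_k$. Then $\delta^*(A)+k\eta^2\leq\alpha\leq1$, so $k\leq\eta^{-2}$. Fix an integer $N_0\geq1$ such that $A$ has density at most $\alpha+\eta^2$ on every translate of $qq_\eta Q_{N_0}$, and let $L=q_\eta N_0$. By the definition of $\alpha$ we can choose $N\to\infty$ and $t_N$ with $|B|/|Q_N|\to\alpha$. Then $\|f\|^2=(1-\alpha+o(1))|B|$.

The function $u=1_B*\chi_{q_\eta,L}$ satisfies $0\leq u\leq\alpha+\eta^2$ and $\sum u=|B|$. Also $1_{Q_N}*\chi_{q_\eta,L}$ agrees with $1_{Q_N}$, and $u$ agrees with $u1_{Q_N}$, outside a boundary layer of $o(|B|)$ points. Expanding the square gives
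\begin{align*}
\|f*\chi_{q_\eta,L}\|^2&=\sum u^2-2\alpha\sum u+\alpha^2|Q_N|+o(|B|)\\
&\leq\bigl((\alpha+\eta^2)-2\alpha+\alpha+o(1)\bigr)|B|=(\eta^2+o(1))|B|.
\end{align*}
Both bounds therefore hold once we discard finitely many $N$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $H=\lceil1/\VE\rceil$. For $n>H$ the right side of \eqref{count} is at most $(1-n\VE)\delta^n<0$, so only trees with $n\leq H$ need be considered. Choose $\eta=\eta(\VE,d)\in(0,1)$ with
\[\eta\sum_{h=1}^H(3C)^h\leq\VE/2,\]
and put $q_*=q_\eta^{\lfloor\eta^{-2}\rfloor}$. Take $q$, $\alpha$ and $L$ from Lemma \ref{grid} and let $\Lm_0=\eta^{-2}L^2$. Given $\Lm_1$, take $N$, $t$, $B$ and $f$ from the same lemma, with $N$ so large that at least half of $B$ lies in $Q_{N-H\sqrt{\Lm_1}}$.

\emph{Choice of the pin.} Write $\MA_*^h$ for the $h$-fold iterate of $\MA_*$. Proposition \ref{vN} gives $\|\MA_*f\|\leq3C\eta|B|^{1/2}$, and then $\|\MA_*^hf\|\leq(3C)^h\eta|B|^{1/2}$ for all $h\geq1$. Hence $F:=\sum_{h=1}^H\MA_*^hf$ has $\|F\|^2\leq\VE^2|B|/4$, and so $F\geq\VE$ at no more than $|B|/4$ points. We may therefore fix
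\[y_0\in B\cap Q_{N-H\sqrt{\Lm_1}}\qquad\text{with}\qquad F(y_0)<\VE.\]
The pin is $x=t+qy_0\in A$.

\emph{Counting trees.} Let $\Gamma$ have $n\leq H$ edges and let $\Lm_0\leq\lm_1,\dots,\lm_n\leq\Lm_1$. Choose $\omega_j\in S_{\lm_j}$ uniformly and independently, and set $y_j=y_{i(j)}+\omega_j$. All of these points lie in $Q_N$. Let $p_j$ be the probability that $y_0,\dots,y_j\in B$, so that $p_0=1$ and $p_n=T_{\Gamma,q}(x;\lm_1,\dots,\lm_n)$.

Given $\omega_1,\dots,\omega_{j-1}$, the probability that $y_j\in B$ equals
\[\alpha+f*\sigma_{\lm_j}(y_{i(j)})\geq\delta-\MA_*f(y_{i(j)}).\]
Thus $p_j\geq\delta p_{j-1}-\E\,\MA_*f(y_{i(j)})$. Let $\mu_1,\dots,\mu_h$, where $0\leq h<H$, be the squared lengths assigned to the edges of the path from $v_0$ to $v_{i(j)}$. Then
\[\E\,\MA_*f(y_{i(j)})=(\MA_*f)*\sigma_{\mu_1}*\cdots*\sigma_{\mu_h}(y_0)\leq\MA_*^{h+1}f(y_0)<\VE.\]
So $p_j>\delta p_{j-1}-\VE$ for $1\leq j\leq n$, and \eqref{count} follows by induction.\qed

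\section{Proof of Proposition \ref{vN}}\label{S3}

\subsection{Reduction to a maximal estimate for Gaussians}

Fix $\eta$ and $L$, and write $e(t)=e^{2\pi it}$.

\begin{defn}[Gaussian Maximal Functions]
Let $a/r$ be a reduced fraction with $1\leq a\leq r$, let $s\in\R$, and put $z=1-is$. Call $R$ \emph{admissible} if it is a power of $2$ with $R\geq r|z|/3$ and $R\geq L/\eta$. Define
\[K_R(y):=R^{-d}\,e(a|y|^2/r)\,e^{-\pi z|y|^2/R^2}\qquad\text{and}\qquad\MM_{a/r,s}f:=\sup_{R\text{ admissible}}|f*K_R|.\]
\end{defn}

\begin{lem}[Maximal Estimate for Gaussians]\label{gauss}
Let $w=r^{-d/2}|z|^{1-d/2}$ and $f\in\ell^2(\Z^d)$. Then
\begin{itemize}
\item[(i)] $\|\MM_{a/r,s}f\|\lesssim w\|f\|$;
\item[(ii)] $\|\MM_{a/r,s}(f-f*\chi_{q_\eta,L})\|\lesssim\eta\,w\|f\|$ if $r$ divides $q_\eta$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{vN}]
We need the classical bound $|S_\lm|\gtrsim\lm^{d/2-1}$. To see it, note that there are $\gtrsim\lm^{(d-4)/2}$ points $y'\in\Z^{d-4}$ for which $\nu=\lm-|y'|^2$ is odd and at least $\lm/2$. By Jacobi's formula, an odd $\nu$ is a sum of four squares in $8\sum_{k\mid\nu}k\geq8\nu$ ways.

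Given $\lm\geq\eta^{-2}L^2$, let $R$ be the power of $2$ with $\sqrt\lm\leq R<2\sqrt\lm$. By orthogonality,
\[1_{S_\lm}(y)=e^{\pi\lm/R^2}\int_{\R/\Z}e(-\lm t)\,\Bigl[e(t|y|^2)\,e^{-\pi|y|^2/R^2}\Bigr]\,dt.\]
By Dirichlet's theorem, $\R/\Z$ is covered by the arcs $|t-a/r|\leq1/(rR)$ with $1\leq a\leq r\leq R$ and $(a,r)=1$. On such an arc substitute $t=a/r+s/(2R^2)$. The expression in brackets becomes $R^dK_R(y)$, and $R$ is admissible because $r|z|\leq r+r|s|\leq3R$. Since $dt=ds/(2R^2)$ and $|S_\lm|\gtrsim R^{d-2}$, the powers of $R$ cancel and we obtain the pointwise bound
\begin{equation}\label{pointwise}
|f*\sigma_\lm|\lesssim\sum_{r=1}^\infty\sum_{\substack{1\leq a\leq r\\(a,r)=1}}\int_\R\MM_{a/r,s}f\,ds.
\end{equation}
The right side does not involve $\lm$, so it bounds $\MA_*f$.

If $r\leq\eta^{-2}$, then $r\mid q_\eta$. Part (i) of Lemma \ref{gauss} applied to $f*\chi_{q_\eta,L}$, together with Part (ii), gives
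\[\|\MM_{a/r,s}f\|\lesssim w\bigl(\|f*\chi_{q_\eta,L}\|+\eta\|f\|\bigr).\]
For larger $r$ we use Part (i) alone. As $d\geq5$, we have $\int_\R w\,ds\lesssim r^{-5/2}$. Minkowski's inequality in \eqref{pointwise} now yields
\[\|\MA_*f\|\lesssim\sum_{r\leq\eta^{-2}}r^{-3/2}\bigl(\|f*\chi_{q_\eta,L}\|+\eta\|f\|\bigr)+\sum_{r>\eta^{-2}}r^{-3/2}\|f\|\lesssim\|f*\chi_{q_\eta,L}\|+\eta\|f\|.\qedhere\]
\end{proof}

\subsection{Proof of Lemma \ref{gauss}}

Let $\widehat f(\xi)=\sum_yf(y)e(-y\cdot\xi)$. For $\xi\in\R^d$ let $\ell_0=\ell_0(\xi)\in\Z^d$ be determined by $r\xi-\ell_0\in[-1/2,1/2)^d$, and put $\rho=|\xi-\ell_0/r|$. Note that $\rho\lesssim1/r$.

We use three standard properties of the averages $\chi_{r,R}$, all uniform in $r$:
\begin{equation}\label{box}
|1-\widehat{\chi_{r,R}}(\xi)|\lesssim R\rho,\qquad|\widehat{\chi_{r,R}}(\xi)|\lesssim\frac1{R\rho},\qquad\Bigl\|\sup_{R>0}|g*\chi_{r,R}|\Bigr\|\lesssim\|g\|.
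\end{equation}
The first holds because $|1-e(y\cdot\xi)|\leq2\pi|y|\rho$ for $y\in(r\Z)^d$. The second follows by summing a geometric series, of at least $R/r$ terms, in the coordinate where $\xi-\ell_0/r$ is largest in modulus. The third is the Hardy--Littlewood maximal theorem on $\ell^2(\Z^d)$, applied on each coset of $(r\Z)^d$.

\emph{The Fourier transform of $K_R$.} Expand the periodic factor of $K_R$ as
\[e(a|y|^2/r)=\sum_{\ell\in(\Z/r\Z)^d}G(\ell)\,e(\ell\cdot y/r),\qquad G(\ell)=r^{-d}\sum_{y\in(\Z/r\Z)^d}e\Bigl(\frac{a|y|^2-\ell\cdot y}{r}\Bigr).\]
Squaring out gives the usual bound $|G(\ell)|^2\leq r^{-d}\,|\{h\in(\Z/r\Z)^d:2ah=0\}|\leq(2/r)^d$. By Poisson summation,
\[\widehat{K_R}(\xi)=z^{-d/2}\sum_{\ell\in\Z^d}G(\ell)\,e^{-\pi R^2|\xi-\ell/r|^2/z}.\]
We have $\operatorname{Re}(1/z)=|z|^{-2}$ and $|r\xi-\ell|\geq|\ell-\ell_0|/2$. Let $R$ be admissible, so that $v:=R/(r|z|)\geq1/3$. The terms with $\ell\neq\ell_0$ then contribute
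\[\lesssim(r|z|)^{-d/2}\sum_{k\in\Z^d\setminus\{0\}}e^{-\pi v^2|k|^2/4}\lesssim(r|z|)^{-d/2}\,v^{-1}=w\,r/R.\]
Therefore
\[\widehat{K_R}(\xi)=m(\xi)\,e^{-\pi R^2\rho^2/z}+O(w\,r/R),\qquad\text{where}\quad m(\xi):=z^{-d/2}G(\ell_0(\xi)).\]
The multiplier $m$ is $\Z^d$-periodic, satisfies $|m|\lesssim w/|z|\leq w$, and \emph{does not depend on $R$}. The exponential differs from $1$ by at most $\min\{2,\pi R^2\rho^2\}\lesssim R\rho$, and its modulus is $e^{-\pi R^2\rho^2/|z|^2}\leq|z|/(R\rho)$. Using also $r\lesssim1/\rho$, we conclude that
\begin{equation}\label{two}
|\widehat{K_R}(\xi)-m(\xi)|\lesssim w\Bigl(R\rho+\frac rR\Bigr)\qquad\text{and}\qquad|\widehat{K_R}(\xi)|\lesssim\frac w{R\rho}.
\end{equation}

\emph{Part (i).} By \eqref{box} and \eqref{two},
\[|\widehat{K_R}(\xi)-m(\xi)\widehat{\chi_{r,R}}(\xi)|\lesssim w\Bigl(\min\Bigl\{R\rho,\frac1{R\rho}\Bigr\}+\frac rR\Bigr).\]
Admissible values of $R$ are powers of $2$ with $R\geq r/3$, so the sum of the right side over them is $O(w)$, uniformly in $\xi$. Define $g$ by $\widehat g=m\widehat f$, so that $\|g\|\lesssim w\|f\|$. Then
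\[\MM_{a/r,s}f\leq\sup_{R>0}|g*\chi_{r,R}|+\Bigl(\sum_{R\text{ admissible}}|f*K_R-g*\chi_{r,R}|^2\Bigr)^{1/2}.\]
Both terms have norm $O(w\|f\|)$, the first by \eqref{box} and the second by Plancherel's theorem.

\emph{Part (ii).} If $r\mid q_\eta$, then $\chi_{q_\eta,L}$ is supported in $(r\Z)^d\cap[-L,L]^d$, so $|1-\widehat{\chi_{q_\eta,L}}(\xi)|\lesssim L\rho$ exactly as in \eqref{box}. Combined with the second bound in \eqref{two}, this gives
\[|\widehat{K_R}(\xi)|\,|1-\widehat{\chi_{q_\eta,L}}(\xi)|\lesssim w\,L/R\]
for all $\xi$. Hence $\|(f-f*\chi_{q_\eta,L})*K_R\|\lesssim w(L/R)\|f\|$. Summing over the admissible $R$, which are powers of $2$ with $R\geq L/\eta$, gives (ii). This proves Lemma \ref{gauss}, and with it Proposition \ref{vN} and Theorem \ref{main}.\qed

\end{document}
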